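\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem*{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}
\title{Forbidding one intersection for permutations,\\by inclusion-exclusion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, elementary proof of a theorem of Ellis: for large $n$, a family of permutations of $\{1,2,\ldots,n\}$ in which no two members have exactly one agreement has at most $(n-2)!$ members, and only the cosets of stabilizers of two points attain this bound. The same proof gives the bound $(n-t)!$, with its equality case and a stability result, when exactly $t-1$ agreements are forbidden, for any fixed $t$. It uses no representation theory, spread lemma or hypercontractivity; the only tool is the inclusion-exclusion formula, cut off after four terms.
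\end{abstract}

\section{Introduction}
The Erd\H{o}s-Ko-Rado theorem \cite{ekr} says that when $n$ is large compared with $k$, a family of $k$-element subsets of $[n]:=\{1,2,\ldots,n\}$ whose members pairwise share at least $t$ elements has size at most $\binom{n-t}{k-t}$. Answering a question of Erd\H{o}s, Frankl and F\"uredi \cite{ff} showed that for $k \geq 2t$, the same bound follows from excluding intersections of size exactly $t-1$.

Both problems make sense in the symmetric group $S_n$, where two permutations $\sigma,\pi$ {\em agree} at $i$ if $\sigma(i)=\pi(i)$. The natural candidates for extremal families are the {\em $t$-cosets}, obtained by prescribing the images of $t$ points; these are the cosets of pointwise stabilizers of $t$ points, and have size $(n-t)!$. Deza and Frankl \cite{df} proved that $(n-1)!$ is the maximum size of a family whose members pairwise agree somewhere. Ellis, Friedgut and Pilpel \cite{efp} obtained the bound $(n-t)!$ for families whose members pairwise agree at $t$ or more points, when $n$ is large. The study of a single forbidden intersection size was begun by Ellis, with the following result.

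\begin{theorem}[Ellis \cite{ellis}]
\label{thm:main}
Let $n$ be sufficiently large, and suppose that no two members of $\cA \subset S_n$ agree at exactly one point. Then $|\cA| \leq (n-2)!$, and if $|\cA|=(n-2)!$ then $\cA$ is a $2$-coset.
\end{theorem}

Call a family {\em $(t-1)$-intersection-free} if no two of its members agree at exactly $t-1$ points. Ellis conjectured the following generalization, which he later proved with Lifshitz.

\begin{theorem}[Ellis and Lifshitz \cite{el}]
\label{thm:all-t}
Let $t \in \mathbb{N}$, let $n$ be sufficiently large in terms of $t$, and let $\cA \subset S_n$ be $(t-1)$-intersection-free. Then $|\cA| \leq (n-t)!$, and if $|\cA|=(n-t)!$ then $\cA$ is a $t$-coset.
\end{theorem}

The previous proofs that we know all rest on substantial machinery. That of \cite{ellis} combines Hoffman's eigenvalue bound with the characters of $S_n$ and with earlier stability theorems. That of \cite{el} uses a regularity lemma and, again, representation theory. Kupavskii and Zakharov \cite{kz} found a simpler route through their method of spread approximations, which is built on the spread lemma of Alweiss, Lovett, Wu and Zhang \cite{alwz}, and which allows $t$ to be nearly as large as $n^{1/3}$. Keller, Lifshitz and Sheinfeld \cite{kls} reached $t \leq cn/\log n$ by using the spread lemma together with hypercontractivity in $S_n$.

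In this paper, we prove Theorem \ref{thm:main} from scratch, quoting no other result. Since it takes no extra work, we prove Theorem \ref{thm:all-t}, of which Theorem \ref{thm:main} is the case $t=2$.

The idea is as follows. Given a large family, we prescribe a few values so that prescribing one more cannot increase the density by more than a factor $\gamma$. This is a known device: see \cite[Section 2]{kz} and \cite[Section 2]{kls}. Our observation is that if $\gamma=1+o(1)$, then these upper bounds alone determine, asymptotically, the factorial moments of the number of further agreements between random members of two such families. The moments are those of a Poisson variable of mean 1, so by inclusion-exclusion, any given number of further agreements occurs. This short calculation (Proposition \ref{prop:count}) takes the place of the spectral arguments, the spread lemma and hypercontractivity. It also produces {\em exactly} the required number of agreements, so no reduction to the case of disjoint permutations is needed.

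Some other ideas are borrowed as well. Subfamilies whose density is almost unchanged by restrictions appear in \cite{el}, where they are analysed spectrally. Corollary \ref{corr:cover} is the counterpart of the fact that the approximating families in \cite{el} and \cite{kz} are $t$-intersecting. The last step, from stability to the exact bound, follows \cite{ellis}.

We treat only fixed $t$, and make no attempt to match the ranges of $t$ in \cite{kz} and \cite{kls}.

\section{Notation, background and tools}
We identify $\sigma \in S_n$ with the set of $n$ {\em cells} $\{(i,\sigma(i)):\ i \in [n]\} \subset [n]^2$, so that $|\sigma \cap \pi|$ is the number of points at which $\sigma$ and $\pi$ agree. For $\cF \subset S_n$ and a set $K$ of at most $n$ cells, we write
\[\cF[K] = \{\sigma \in \cF:\ K \subset \sigma\},\]
and note that $|\cF[K]| \leq (n-|K|)!$. The $t$-cosets are the non-empty families $S_n[T]$ with $|T|=t$. We write $(x)_k = x(x-1)\cdots(x-k+1)$, with $(x)_0=1$. Logarithms are natural.

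Throughout, we fix integers $r>t \geq 1$; for Theorem \ref{thm:main}, the reader may take $t=2$ and $r=3$. We put
\[\gamma = e^{1/\log n} = 1+o(1), \qquad q = r(\log n)^2,\]
so that $\gamma^q = n^r$. Asymptotic notation refers to $n \to \infty$ with $r$, $t$ and the integers $j,k$ below held fixed. All error terms are uniform over the families and the sets of cells involved.

\subsection*{Inclusion-exclusion}
Our first tool is one of the classical Bonferroni inequalities, in the form used in Brun's sieve (see for example \cite[Chapter 8]{as}).

\begin{lemma}
\label{lemma:sieve}
Let $j \geq 0$ be an integer, and let $X$ be a random variable with values in $\{0,1,\ldots,n\}$, such that $\E[(X)_k] = 1+o(1)$ for $j \leq k \leq j+3$. Then
\[\Prob(X=j) \geq \frac{1}{3\, j!}-o(1).\]
\end{lemma}
\begin{proof}
The polynomial
\begin{align*}
p(x) & = (x)_j - (x)_{j+1} + \tfrac12 (x)_{j+2} - \tfrac16 (x)_{j+3}\\
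& = \tfrac16 (x)_j\,(j+1-x)(j+2-x)(j+3-x)
\end{align*}
equals $j!$ at $x=j$, and is at most $0$ at every other non-negative integer. Hence
\[j!\,\Prob(X=j) \geq \E[p(X)] = 1-1+\tfrac12-\tfrac16+o(1) = \tfrac13+o(1). \qedhere\]
\end{proof}

\subsection*{Kernels}
\begin{definition}
A family $\cF \subset S_n$ is {\em large} if $|\cF| \geq (n-r)!$. A {\em kernel} of $\cF$ is a set $K$ which, among all sets of at most $n$ cells, maximizes
\[w(K) = \frac{|\cF[K]|}{\gamma^{|K|}\,(n-|K|)!}.\]
\end{definition}

\begin{lemma}
\label{lemma:kernel}
Let $K$ be a kernel of a large family $\cF$. Then $K$ is contained in some member of $\cF$, and $|K| \leq q$. Moreover, if $k$ is fixed and $\sigma$ is chosen uniformly at random from $\cF[K]$, then every set $R$ of $k$ cells satisfies
\begin{equation}
\label{eq:flat}
\Prob(R \subset \sigma \setminus K) \leq (1+o(1))\,n^{-k}.
\end{equation}
\end{lemma}
\begin{proof}
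We have
\[n^{-r} \leq |\cF|/n! = w(\emptyset) \leq w(K) \leq \gamma^{-|K|},\]
so $\cF[K] \neq \emptyset$ and $|K| \leq q$. If $R$ meets $K$, the probability in (\ref{eq:flat}) is zero. If not, then $w(K \cup R) \leq w(K)$ shows that this probability is
\[\frac{|\cF[K \cup R]|}{|\cF[K]|} \leq \frac{\gamma^k}{(n-|K|)_k} = (1+o(1))\,n^{-k}. \qedhere\]
\end{proof}

\section{An asymptotic counting result}
The following proposition is the heart of the proof. It holds for arbitrary large families, with no intersection condition.

\begin{proposition}
\label{prop:count}
Fix an integer $j \geq 0$. Let $\cF,\cG \subset S_n$ be large families, with kernels $K$ and $L$ respectively. If $\sigma \in \cF[K]$ and $\pi \in \cG[L]$ are chosen uniformly and independently, then
\[\Prob\big(|\sigma \cap \pi| = |K \cap L|+j\big) \geq \frac{1}{3\,j!}-o(1).\]
\end{proposition}
\begin{proof}
Let $X = |(\sigma \setminus K) \cap (\pi \setminus L)|$, and fix $k \geq 0$. As $R$ ranges over all the $\binom{n^2}{k} = (1+o(1))\,n^{2k}/k!$ sets of $k$ cells, put
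\[a_R = \Prob(R \subset \sigma \setminus K), \qquad b_R = \Prob(R \subset \pi \setminus L).\]
By independence, $\E\binom{X}{k} = \sum_R a_R b_R$. The set $\sigma \setminus K$ always has exactly $n-|K|$ cells, so
\[\sum_R a_R = \binom{n-|K|}{k} = (1+o(1))\,\frac{n^k}{k!},\]
and the same estimate holds for $\sum_R b_R$. By (\ref{eq:flat}), there is $M=(1+o(1))\,n^{-k}$ such that $0 \leq a_R,b_R \leq M$ for all $R$. In particular, $(M-a_R)(M-b_R) \geq 0$, and therefore
\[M a_R + M b_R - M^2 \ \leq\ a_R b_R\ \leq\ M a_R.\]
When summed over $R$, each of the three terms $Ma_R$, $Mb_R$ and $M^2$ gives $(1+o(1))/k!$. So both bounds sum to $(1+o(1))/k!$, and
\[\E[(X)_k] = k! \sum_R a_R b_R = 1+o(1).\]
Lemma \ref{lemma:sieve} now gives $\Prob(X=j) \geq 1/(3\,j!)-o(1)$.

Finally, $|\sigma \cap \pi| = |K \cap L|+X$ unless $\sigma \setminus K$ meets $L$ or $\pi \setminus L$ meets $K$. By (\ref{eq:flat}) with $k=1$, this exception has probability at most $(2+o(1))\,q/n = o(1)$.
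\end{proof}

\begin{corollary}
\label{corr:cover}
Let $n$ be sufficiently large, let $\cA \subset S_n$ be $(t-1)$-intersection-free, and let $K$ be a kernel of a large subfamily $\cF \subset \cA$. Then all but fewer than $(n-r)!$ members of $\cA$ contain at least $t$ cells of $K$.
\end{corollary}
\begin{proof}
Otherwise, the family $\cG = \{\pi \in \cA:\ |\pi \cap K| \leq t-1\}$ is large. Let $L$ be a kernel of $\cG$. Since $L$ lies in a member of $\cG$, we have $|K \cap L| \leq t-1$. Proposition \ref{prop:count}, with $j = t-1-|K \cap L| \in \{0,\ldots,t-1\}$, then supplies two members of $\cA$ with exactly $t-1$ agreements, which is impossible.
\end{proof}

\section{A stability result}
Two applications of Corollary \ref{corr:cover} place almost all of $\cA$ in a single $t$-coset. The case $t=2$, $r=3$ of the next theorem implies the stability theorem of \cite{ellis}; a version without the logarithmic factor is proved in \cite{el}.

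\begin{theorem}
\label{thm:stability}
Let $r>t\geq 1$, and let $n$ be sufficiently large in terms of $r$. If $\cA \subset S_n$ is $(t-1)$-intersection-free and $|\cA| \geq (\log n)^{2t+3}\,(n-t-1)!$, then there is a $t$-coset $S_n[T]$ such that
\[|\cA \setminus \cA[T]| < (n-r)!.\]
\end{theorem}
\begin{proof}
The family $\cA$ is large; let $K$ be a kernel of it. By Corollary \ref{corr:cover}, at least half of the members of $\cA$ contain a $t$-element subset of $K$. There are at most $q^t$ such subsets, so one of them, say $T$, satisfies
\begin{equation}
\label{eq:popular}
|\cA[T]| \geq \frac{|\cA|}{2q^t} \geq \frac{(\log n)^3}{2r^t}\,(n-t-1)! > (q+1)(n-t-1)!.
\end{equation}

Suppose that $\cA \setminus \cA[T]$ is large, and let $L$ be a kernel of it. Then $L$ lies in a permutation not containing $T$, so $|L \cap T| \leq t-1$. Hence, a member of $\cA[T]$ containing at least $t$ cells of $L$ must contain $T \cup \{x\}$ for one of the at most $q$ cells $x \in L \setminus T$. By Corollary \ref{corr:cover} again,
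\[|\cA[T]| \leq q\,(n-t-1)! + (n-r)! \leq (q+1)(n-t-1)!,\]
contrary to (\ref{eq:popular}).
\end{proof}

It remains to see that a single member of $\cA$ outside the coset excludes a constant proportion of the coset.

\begin{corollary}
\label{corr:exact}
Let $t \in \mathbb{N}$, let $c > 1-\frac{1}{3(t-1)!}$, and let $n$ be sufficiently large in terms of $t$ and $c$. Then every $(t-1)$-intersection-free family $\cA \subset S_n$ with $|\cA| \geq c\,(n-t)!$ lies inside a $t$-coset.
\end{corollary}
\begin{proof}
Theorem \ref{thm:stability}, with $r=t+1$, gives a $t$-coset $S_n[T]$ such that $|\cA \setminus \cA[T]| < (n-t-1)!$. Suppose that some $\rho \in \cA$ does not contain $T$, and put $j = t-1-|\rho \cap T| \in \{0,\ldots,t-1\}$. Let $P$ be the set of those cells of $\rho$ which share no row and no column with a cell of $T$, so that $n-2t \leq |P| \leq n-t$.

Choose $\sigma$ uniformly at random from the whole coset $S_n[T]$, and let $X = |\sigma \cap P|$. Then $|\sigma \cap \rho| = |\rho \cap T|+X$. Each $k$-element subset of $P$ lies in $\sigma$ with probability $1/(n-t)_k$, so for each fixed $k$,
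\[\E[(X)_k] = \frac{(|P|)_k}{(n-t)_k} = 1+o(1).\]
By Lemma \ref{lemma:sieve}, a proportion at least $1/(3\,j!)-o(1)$ of the permutations in $S_n[T]$ agree with $\rho$ at exactly $t-1$ points. None of these belongs to $\cA$. As $j \leq t-1$, we obtain
\[|\cA| \leq \Big(1-\frac{1}{3(t-1)!}+o(1)\Big)(n-t)! + (n-t-1)! < c\,(n-t)!,\]
a contradiction.
\end{proof}

Now take $c=1$. For large $n$, a $(t-1)$-intersection-free family with at least $(n-t)!$ members lies inside a $t$-coset. That coset has exactly $(n-t)!$ members, so the family is equal to it. This proves Theorem \ref{thm:all-t}, and with it Theorem \ref{thm:main}.

\end{document}
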